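\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Divided differences and Sobolev norms for NLS on $\R$]
{Divided differences and bounds on high Sobolev norms for Nonlinear
Schr\"odinger Equations on $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that solutions of the cubic nonlinear Schr\"odinger
equation on the line remain bounded in $H^s$, for every real $s\geq 1$. This
statement, due to Koch and Tataru, contains Sohinger's bound on the growth of
fractional Sobolev norms. We write down a conserved energy as a series whose
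symbols are divided differences of the Sobolev weight. It is conserved because of
the recurrence for divided differences, and it converges because of Cauchy's
estimates. No scattering theory, no dispersive estimate, and no conservation law
beyond mass and energy is assumed. For the Hartree equation, the first two terms
of the series give the growth exponent $\frac{s-1}{3}+$, in place of Sohinger's
$\frac{s}{3}+$.
\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Statement of the problem and of the main results:}

Let $s\geq 1$ be a real number. We are concerned with the size of
$\|u(t)\|_{H^s}$ at large times, when $u$ solves the defocusing cubic equation
\begin{equation}\label{eq:nls}
iu_t+u_{xx}=|u|^2u,\qquad u|_{t=0}=\Phi\in H^s(\R),
\end{equation}
or the Hartree equation
\begin{equation}\label{eq:hartree}
iu_t+u_{xx}=(V*|u|^2)u,\qquad u|_{t=0}=\Phi\in H^s(\R),
\end{equation}
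in which $V\in L^1(\R)$ is even and non-negative. Both problems have unique global
solutions.

\begin{theorem}[Bound for the cubic NLS]\label{thm:nls}
For each $s\geq 1$ there is a continuous function $C_s:H^1\to\R$ such that the
solution of \eqref{eq:nls} satisfies
\[
\|u(t)\|_{H^s}\leq C_s(\Phi)\,\|\Phi\|_{H^s}\qquad\text{for all }t\in\R .
\]
\end{theorem}

The main theorem of Sohinger \cite[Theorem 1.1]{So} is the bound
$\|u(t)\|_{H^s}\leq F_s(\Phi)(1+|t|)^{\alpha+}$ for non-integer $s>1$, where
$\alpha=s-\lfloor s\rfloor$ and $F_s$ is continuous on $H^s$. It follows from
Theorem \ref{thm:nls} with $F_s(\Phi)=C_s(\Phi)\|\Phi\|_{H^s}$.

\begin{theorem}[Bound for the Hartree equation]\label{thm:hartree}
For each $s\geq 1$ and $\epsilon\in(0,1)$ there is a continuous function
$C_{s,\epsilon}:H^1\to\R$ such that the solution of \eqref{eq:hartree} satisfies
\[
\|u(t)\|_{H^s}\leq C_{s,\epsilon}(\Phi)\,(1+|t|)^{\frac{s-1}{3-\epsilon}}\,
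\|\Phi\|_{H^s}\qquad\text{for all }t\in\R .
\]
\end{theorem}

When $\epsilon\leq 3/s$ the exponent is at most $s/3$. So this contains the second
result of that paper, \cite[Theorem 1.2]{So}, where the exponent is $\frac s3+$.

\begin{remark}
The sign of the nonlinearity is needed only to bound the $H^1$ norm, and the
Gagliardo--Nirenberg inequality gives such a bound for either sign. Both theorems
therefore hold for focusing nonlinearities too, with data of any size. For the
focusing cubic equation, one replaces $-\frac12$ by $\frac12$ in
\eqref{eq:series}. The proof of Theorem \ref{thm:nls} also applies on the circle,
with sums in place of integrals.
\end{remark}

\subsection{Motivation for the problem and previously known results:}

Mass and energy control the $H^1$ norm, but they allow a small part of the
solution to drift to ever higher frequencies. Bounds in $H^s$ limit the speed of
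this drift. Polynomial bounds go back to Bourgain \cite{B} and Staffilani
\cite{St}; see \cite{So1,BPTV} for later results on the circle.

Equation \eqref{eq:nls} is completely integrable, and its classical conservation
laws bound the $H^k$ norms for integer $k$ \cite{FT}. Sohinger \cite{So} takes
these bounds as input for the low frequencies. He controls the high frequencies by
an iteration, which rests on local theory in $X^{s,b}$ spaces, dyadic
decompositions and a bilinear Strichartz estimate. For \eqref{eq:hartree} he
combines the same tools with a quartic modified energy.

Koch and Tataru \cite{KT} later obtained uniform bounds for \eqref{eq:nls} for all
$s>-\frac12$. Thus it is the proof of Theorem \ref{thm:nls} that we offer here, and
the boundedness itself is known. Their energies are weighted integrals of the
logarithm of the transmission coefficient. The estimates use $U^p$ and $V^p$
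spaces and, for large $s$, a Hopf algebra structure and the subtraction of an
asymptotic expansion. Killip, Vi\c{s}an and Zhang \cite{KVZ} found a much simpler
method, based on the series for a perturbation determinant, but it treats only low
regularities.

Our argument is indebted to both papers. The use of a weight $(\kappa^2+\xi^2)^s$
which is holomorphic in a strip comes from \cite{KT}. From \cite{KVZ} we take the
idea of proving conservation by telescoping a series, which converges because a
parameter $\kappa$ is large. The traces in that series suggested our formula, and
our energy should be viewed as another expression for the one in \cite{KT},
although we neither prove nor use this. What we add is a closed form for every
term, which can be estimated in the same way for all $s$.

\subsection{Main ideas of the proofs:}

\subsubsection{The cubic equation:}

We follow the scheme of higher modified energies of Colliander, Keel, Staffilani,
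Takaoka and Tao \cite{CKSTT}. One starts from $\int m(\xi)|\widehat u(\xi)|^2d\xi$
and adds corrections, each of which cancels the time derivative of the preceding
ones. This requires division by the resonance function, which is normally the
obstacle. Here we write the $2n$ frequencies as differences of consecutive vertices
on a cycle $a_1,b_1,\dots,a_n,b_n$. The quotient is then simply the divided
difference of $m(a-b)$ in the $a$'s and in the $b$'s. It is an average of
$m^{(2n-2)}$, so it has no singularities, and the corrections can be summed.

\subsubsection{The Hartree equation:}

As in \cite{So}, we stop at the quartic correction, which gains two derivatives. If
$m$ vanishes for $|\xi|\leq\lambda$, the gain is a factor $\lambda^{-2}$. One
integration by parts in time gains almost another $\lambda^{-1}$; a related use of
time oscillation appears in \cite[\S5]{Ch}. The resulting integral is bounded by a
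weighted Cauchy--Schwarz argument in the style of \cite{KPV}. For
$|t|\ll\lambda^{3-}$ the whole error can then be absorbed, and no iteration is
needed.

\medskip
\noindent\textbf{Organization of the paper:}
Section 2 sets up the notation. Section 3 contains the complete proof of Theorem
\ref{thm:nls}. Section 4 and the Appendix concern only Theorem \ref{thm:hartree}.

\section{Notation and known facts.}

We put $\widehat f(\xi)=\frac1{2\pi}\int f(x)e^{-ix\xi}dx$, so that
$\widehat{fg}=\widehat f*\widehat g$. We write
\[
\jb{\xi}_\kappa=(\kappa^2+|\xi|^2)^{1/2},\qquad \jb{\xi}=\jb{\xi}_1,\qquad
\|g\|_{(r)}=\|\jb{\xi}^rg\|_{L^2},\qquad \|f\|_{H^r}=\|\widehat f\,\|_{(r)} .
\]
Note that $\|g\|_{L^1}\leq\sqrt\pi\,\|g\|_{(1)}$. Constants implied by $\lesssim$
may depend on $s$, $\epsilon$, $\|V\|_{L^1}$ and an upper bound for
$\|\Phi\|_{H^1}$, and on nothing else. Such a constant is dominated by a continuous
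function of $\|\Phi\|_{H^1}$, which accounts for the continuity in both theorems.

We use the textbook Cauchy theory \cite{Ca,Tao}. For $r\geq1$ both equations are
globally well-posed in $H^r$, with continuous dependence on the data, and they
conserve mass and energy. In particular,
\begin{equation}\label{eq:H1}
\sup_t\|u(t)\|_{H^1}\lesssim\|\Phi\|_{H^1}.
\end{equation}
By density we may assume that $\Phi\in\bigcap_rH^r$, so that $u\in C^1(\R;H^r)$ for
every $r$. All the symbols below grow at most polynomially. Hence all the integrals
converge absolutely and may be differentiated in $t$.

Let $q=\widehat u$, and let $\cN$ be the Fourier transform of the nonlinearity.
Then
\begin{equation}\label{eq:fourier}
iq_t=\xi^2q+\cN,\qquad
\cN(a-b)=\iint v(b'-b)\,q(a-b')\,\overline{q(a'-b')}\,q(a'-b)\,da'\,db'.
\end{equation}
Here $v=1$ for \eqref{eq:nls}. For \eqref{eq:hartree}, the function
$v=2\pi\widehat V$ is real and even, and $|v|\leq\|V\|_{L^1}$.

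\medskip
\noindent\textbf{Cycles.}
Let $a,b\in\R^n$, with indices taken modulo $n$. We regard
$a_1,b_1,a_2,\dots,a_n,b_n$ as the vertices of a cycle, whose edges carry the
frequencies
\[
\xi_{2j-1}=a_j-b_j,\qquad \xi_{2j}=a_{j+1}-b_j .
\]
Up to a common translation of the vertices, this parametrizes the hyperplane
$\Gamma_{2n}=\{\xi_1-\xi_2+\dots-\xi_{2n}=0\}$. To integrate over $\Gamma_{2n}$, we
fix any one vertex and integrate in the others. Equivalently, we integrate in any
$2n-1$ of the $\xi_j$. Set
\begin{gather*}
P_n=\prod_{j=1}^n q(a_j-b_j)\,\overline{q(a_{j+1}-b_j)},\qquad
R=\max_{j,k}|a_j-b_k|,\\
\Omega=\xi_1^2-\xi_2^2+\dots-\xi_{2n}^2=2\sum_{j=1}^n b_j(a_{j+1}-a_j).
\end{gather*}

\begin{lemma}\label{lem:young}
For $g\geq0$, $\kappa\geq1$ and $n\geq1$,
\[
\int_{\Gamma_{2n}}\jb{R}_\kappa^{2s}\prod_{j=1}^{2n}g(\xi_j)\leq
(2n)^{2s+2}\,\|\jb{\xi}_\kappa^sg\|_{L^2}^2\,\|g\|_{L^1}^{2n-2}.
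\]
\end{lemma}

\begin{proof}
Let $\xi_j$ and $\xi_k$ be the largest and second largest frequencies in modulus.
Any two vertices are joined by a path which avoids the edge $j$. So
$R\leq 2n|\xi_k|$, and
$\jb{R}_\kappa^{2s}\leq(2n)^{2s}\jb{\xi_j}_\kappa^s\jb{\xi_k}_\kappa^s$. For each of
the fewer than $(2n)^2$ pairs $j,k$, apply Cauchy--Schwarz to these two factors and
then integrate the remaining ones.
\end{proof}

\noindent\textbf{Divided differences.}
We recall two classical facts (see \cite{dB}). The divided difference
$f[a]=f[a_1,\dots,a_n]$ of $f\in C^{n-1}$ is a symmetric function of the nodes,
equal to $f(a_1)$ when $n=1$. It obeys the recurrence
\begin{equation}\label{eq:rec}
(a_k-a_j)\,f[a]=f[a\setminus a_j]-f[a\setminus a_k],
\end{equation}
where $a\setminus a_j$ is the list $a$ with its $j$-th entry deleted. By the
Hermite--Genocchi formula, $(n-1)!\,f[a]$ is the mean of $f^{(n-1)}(\sum t_ja_j)$
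over the simplex $t_j\geq0$, $\sum t_j=1$.

Given a weight $m:\R\to\R$ and two lists $a,b$, let $M(a;b)$ be the divided
difference of the function $(x,y)\mapsto m(x-y)$, taken in $x$ at the nodes $a$ and
in $y$ at the nodes $b$. It is invariant under common translations of the nodes.
For $a,b\in\R^n$ and $m\in C^{2n-2}$, two applications of the Hermite--Genocchi
formula give
\begin{equation}\label{eq:HG}
|M(a;b)|\leq\frac{1}{((n-1)!)^2}\,\sup_{|\theta|\leq R}|m^{(2n-2)}(\theta)| .
\end{equation}

\section{The cubic nonlinear Schr\"odinger equation.}

\subsection{Definition of the energies:}

Let $u$ solve \eqref{eq:nls}. Take $m(\xi)=\jb{\xi}_\kappa^{2s}$, with
$\kappa\geq1$ to be chosen, and define
\[
E_n=\int_{\Gamma_{2n}}M(a;b)\,P_n,\qquad n\geq1 .
\]
Thus $E_1=\int m|q|^2d\xi$. Let $E_n^+$ be the same integral with one factor $q$
replaced by $\cN$, and let $E_n^-$ be the integral with one factor $\overline q$
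replaced by $\overline{\cN}$. By cyclic symmetry it does not matter which factor is
replaced. Put $G_n=E_n^+-E_n^-$ and $G_0=0$.

\begin{proposition}[Evolution of the energies]\label{prop:evolution}
For all $n\geq1$,
\[
\frac in\,\frac{d}{dt}E_n=2G_{n-1}+G_n .
\]
\end{proposition}

\begin{proposition}[Size of the energies]\label{prop:size}
Let $B=\sup_t\|q(t)\|_{L^1}$ and $\rho=(2B/\kappa)^2$. For all $n\geq1$,
\[
|E_n|\leq 3^s(2n)^{2s+2}\rho^{n-1}E_1,\qquad
|E_n^\pm|\leq 3^s(2n+2)^{2s+2}\rho^{n-1}B^2E_1 .
\]
\end{proposition}

\subsection{A telescoping sum and proof of Theorem \ref{thm:nls}:}

We first deduce the theorem from the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:nls}]
By \eqref{eq:H1} we have $B\lesssim1$. So we can fix $1\leq\kappa\lesssim1$ such
that $\sum_{n\geq2}3^s(2n)^{2s+2}\rho^{n-1}\leq\frac12$. Let
\begin{equation}\label{eq:series}
\cE_K=\sum_{n=1}^K\frac1n\Big(-\frac12\Big)^{n-1}E_n .
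\end{equation}
Proposition \ref{prop:size} gives $|\cE_K-E_1|\leq\frac12E_1$ at all times. By
Proposition \ref{prop:evolution} the derivative telescopes:
\[
i\,\frac{d}{dt}\cE_K=\Big(-\frac12\Big)^{K-1}G_K .
\]
Since $\rho<1$ and $E_1(t)$ is locally bounded, Proposition \ref{prop:size} shows
that the right side tends to zero as $K\to\infty$, locally uniformly in $t$. Hence
$\cE_K(t)-\cE_K(0)\to0$, and so $\frac12E_1(t)\leq\frac32E_1(0)$. Therefore
\[
\|u(t)\|_{H^s}^2\leq E_1(t)\leq3E_1(0)\leq3\kappa^{2s}\|\Phi\|_{H^s}^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:evolution}]
Differentiating each factor by \eqref{eq:fourier}, we get
\[
i\,\frac{d}{dt}E_n=\int_{\Gamma_{2n}}\Omega\,M(a;b)\,P_n+nG_n .
\]
We must show that the integral equals $2nG_{n-1}$. For $n=1$ this holds because
$\Omega=0$. For $n\geq2$, we apply \eqref{eq:rec} in $a$, shift the index, and apply
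\eqref{eq:rec} in $b$:
\begin{equation}\label{eq:key}
\begin{aligned}
\tfrac12\,\Omega\,M(a;b)
&=\sum_jb_j\big[M(a\setminus a_j;b)-M(a\setminus a_{j+1};b)\big]\\
&=\sum_j(b_j-b_{j-1})\,M(a\setminus a_j;b)\\
&=\sum_j\big[M(a\setminus a_j;b\setminus b_{j-1})
-M(a\setminus a_j;b\setminus b_j)\big].
\end{aligned}
\end{equation}
Each symbol in the last line is independent of two adjacent vertices. These
vertices occur in only three factors of $P_n$, and by \eqref{eq:fourier},
\begin{align*}
\iint q(a_{j-1}-b_{j-1})\,\overline{q(a_j-b_{j-1})}\,q(a_j-b_j)\,da_j\,db_{j-1}
&=\cN(a_{j-1}-b_j),\\
\iint \overline{q(a_j-b_{j-1})}\,q(a_j-b_j)\,\overline{q(a_{j+1}-b_j)}\,da_j\,db_j
&=\overline{\cN(a_{j+1}-b_{j-1})}.
\end{align*}
In each case we are left with a cycle of length $2n-2$, one edge of which carries
the nonlinearity. That is,
\begin{equation}\label{eq:contract}
\int_{\Gamma_{2n}}M(a\setminus a_j;b\setminus b_{j-1})\,P_n=E_{n-1}^+,\qquad
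\int_{\Gamma_{2n}}M(a\setminus a_j;b\setminus b_j)\,P_n=E_{n-1}^- .
\end{equation}
Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:size}]
Let $\theta\in\R$. On the disc $|z-\theta|<\kappa$, the function
$m(z)=(\kappa^2+z^2)^s$ is holomorphic and bounded by $3^sm(\theta)$. Cauchy's
estimate gives $|m^{(k)}(\theta)|\leq3^sk!\,\kappa^{-k}m(\theta)$. By \eqref{eq:HG},
for $a,b\in\R^n$,
\[
|M(a;b)|\leq3^s\binom{2n-2}{n-1}\kappa^{-(2n-2)}\jb{R}_\kappa^{2s}
\leq3^s\Big(\frac2\kappa\Big)^{2n-2}\jb{R}_\kappa^{2s}.
\]
Lemma \ref{lem:young} with $g=|q|$ now bounds $E_n$. For $E_n^\pm$, use
\eqref{eq:contract} to write it as an integral over $\Gamma_{2n+2}$. Deleting
vertices does not increase $R$, so the same symbol bound holds, and we apply Lemma
\ref{lem:young} with $n+1$ in place of $n$.
\end{proof}

\section{The Hartree equation.}

\subsection{Definition of the high-frequency energy:}

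Let $u$ solve \eqref{eq:hartree}. The case $s=1$ of Theorem \ref{thm:hartree} is
\eqref{eq:H1}, so we assume $s>1$. Fix $T>0$ and let
$X=\sup_{|t|\leq T}\|u(t)\|_{H^s}$, which is finite. For $\lambda\geq1$ we now take
\[
m(\xi)=\max(|\xi|-\lambda,0)^{2s},\qquad E_1=\int m|q|^2\,d\xi .
\]
This weight is $C^2$. Since it vanishes on $[-\lambda,\lambda]$, for
$0\leq\beta\leq3$ we have
\begin{equation}\label{eq:mpp}
\sup_{|\theta|\leq R}|m''(\theta)|\lesssim\lambda^{-\beta}R^{2s-2+\beta}.
\end{equation}

\subsection{An increment bound and proof of Theorem \ref{thm:hartree}:}

\begin{proposition}\label{prop:increment}
For $|t|\leq T$,
\[
|E_1(t)-E_1(0)|\lesssim\big(\lambda^{-2}+(1+T)\lambda^{-3+\epsilon}\big)X^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:hartree}, assuming Proposition
\ref{prop:increment}]
We have
$m(\xi)\leq\jb{\xi}^{2s}\lesssim m(\xi)+\lambda^{2s-2}\jb{\xi}^2$. Together with
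\eqref{eq:H1} and the proposition, this gives
\[
X^2\lesssim\lambda^{2s-2}\|\Phi\|_{H^s}^2
+\big(\lambda^{-2}+(1+T)\lambda^{-3+\epsilon}\big)X^2 .
\]
Choose $\lambda=C(1+T)^{1/(3-\epsilon)}$, with $C\lesssim1$ so large that the last
term is absorbed by the left side. Then $X\lesssim\lambda^{s-1}\|\Phi\|_{H^s}$, as
claimed.
\end{proof}

The proposition rests on the following inequality, which is proved in the Appendix.

\begin{lemma}\label{lem:sextic}
For $g\geq0$,
\[
\int_{\Gamma_6}\frac{R^{2s+1-\epsilon}}{\jb{\Omega}}\prod_{j=1}^6g(\xi_j)
\lesssim\|g\|_{(s)}^2\|g\|_{(1)}^4 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:increment}]
\emph{Step 1: the quartic correction.}
On $\Gamma_4$ write $v=v(b_1-b_2)$. By \eqref{eq:fourier},
$\int m\,\cN\overline q\,d\xi=\int_{\Gamma_4}m(\xi_4)\,vP_2$. Exchanging $b_1$ and
$b_2$ conjugates $vP_2$ and swaps $\xi_1$ with $\xi_4$. Exchanging $(a_1,b_1)$ and
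$(a_2,b_2)$ preserves $vP_2$, and swaps $\xi_1$ with $\xi_3$ and $\xi_2$ with
$\xi_4$. Hence
\begin{align*}
i\,\frac{d}{dt}E_1=\int m\,(\cN\overline q-q\overline{\cN})\,d\xi
&=\frac12\int_{\Gamma_4}\big[m(\xi_2)+m(\xi_4)-m(\xi_1)-m(\xi_3)\big]vP_2\\
&=\frac14\int_{\Gamma_4}\Omega\,M(a;b)\,vP_2 ,
\end{align*}
where the last step is \eqref{eq:key} with $n=2$. It follows that the quartic terms
cancel in the derivative of
\[
\cE=E_1-\frac14\int_{\Gamma_4}M(a;b)\,vP_2 .
\]
Four terms remain, each with $\cN$ or $\overline{\cN}$ on one edge. Expanding that
edge by \eqref{eq:fourier}, we obtain
\[
\frac{d}{dt}\cE=\int_{\Gamma_6}\sigma P_3,\qquad
|\sigma|\lesssim\lambda^{-3+\epsilon}R^{2s+1-\epsilon},
\]
with $\sigma$ independent of $t$. Here we used \eqref{eq:HG}, and \eqref{eq:mpp}
with $\beta=3-\epsilon$. The same bounds with $\beta=2$, together with Lemma
\ref{lem:young} and \eqref{eq:H1}, give
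\begin{equation}\label{eq:correction}
|\cE(t)-E_1(t)|\lesssim\lambda^{-2}X^2\qquad\text{for }|t|\leq T .
\end{equation}

\emph{Step 2: integration in time.}
Let $I=[t_0,t_1]\subset[-T,T]$ have length at most $1$, and put
\[
g(\xi)=|q(t_0,\xi)|+\int_I|\cN(t,\xi)|\,dt .
\]
The standard product estimate gives
$\|\cN\|_{(r)}\lesssim\|u\|_{H^1}^2\|u\|_{H^r}$ for $r=1$ and $r=s$. Hence
$\|g\|_{(1)}\lesssim1$ and $\|g\|_{(s)}\lesssim X$.

By \eqref{eq:fourier}, for almost every $\xi$, the number $g(\xi)$ bounds both the
supremum and the total variation of $t\mapsto e^{it\xi^2}q(t,\xi)$ on $I$. The
function $e^{it\Omega}P_3$ is a product of six such factors or their conjugates. So
its supremum is at most $\prod g(\xi_j)$, and its variation is at most
$6\prod g(\xi_j)$. Integrating by parts when $|\Omega|\geq1$, we find
\[
\Big|\int_IP_3\,dt\Big|=\Big|\int_Ie^{-it\Omega}\,(e^{it\Omega}P_3)\,dt\Big|
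\lesssim\frac1{\jb{\Omega}}\prod_{j=1}^6g(\xi_j).
\]
Lemma \ref{lem:sextic} then gives
$|\cE(t_1)-\cE(t_0)|\lesssim\lambda^{-3+\epsilon}X^2$. We add at most $1+T$ of these
increments and use \eqref{eq:correction} at the two endpoints.
\end{proof}

\section{Appendix: An auxiliary result for the Hartree equation.}

\begin{proof}[Proof of Lemma \ref{lem:sextic}]
Write $x=(\xi_1,\xi_3,\xi_5)$ and $y=(\xi_2,\xi_4,\xi_6)$. On $\Gamma_6$ we have
$\sum x_j=\sum y_j$, $\Omega=|x|^2-|y|^2$ and $R\lesssim|x|+|y|$. Where one of
$\jb x,\jb y$ is at least twice the other, $\jb\Omega\gtrsim\jb R^2$, and Lemma
\ref{lem:young} gives the claim. It remains to treat the region where they are
comparable. Let
\[
F(x)=\jb x^sg(x_1)g(x_2)g(x_3),\qquad
w(x)=\sum_{j<k}\frac1{1+x_j^2+x_k^2}.
\]
If $x_1$ is the largest coordinate in modulus, then $\jb x\lesssim\jb{x_1}$ and
$1/w(x)\leq\jb{x_2}^2\jb{x_3}^2$. Hence, by symmetry,
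\[
\int_{\R^3}\frac{F(x)^2}{w(x)}\,dx\lesssim\|g\|_{(s)}^2\|g\|_{(1)}^4 .
\]
In our region the integrand of the lemma is
\[
\lesssim\frac{\jb y^{1-\epsilon}}{\jb\Omega}\,F(x)^2\,\frac{w(y)}{w(x)}
+\frac{\jb x^{1-\epsilon}}{\jb\Omega}\,F(y)^2\,\frac{w(x)}{w(y)} .
\]
So it suffices to show, uniformly in $p\in\R$ and $x\in\R^3$, that
\begin{equation}\label{eq:schur}
\int_{y_1+y_2+y_3=p}\frac{\jb y^{1-\epsilon}\,w(y)}{\jb{|x|^2-|y|^2}}\,dy_1\,dy_2
\lesssim1 .
\end{equation}

We use polar coordinates in this plane,
$y_j=\frac p3+\sqrt{2/3}\;r\cos(\phi+\frac{2\pi j}3)$. With
$\mu=|y|^2=\frac{p^2}3+r^2$, the measure is a constant multiple of $d\mu\,d\phi$.
Let a prime denote $\partial_\phi$. Since $|y_j-y_2|\leq\sqrt2\,r$, we have
$\jb y\lesssim\jb{y_2}+r$. Since $y_1'=-y_2'-y_3'$, we have
$r=|y'|\leq2|y_2'|+2|y_3'|$. Therefore
\[
\frac{\jb y}{1+y_2^2+y_3^2}\lesssim1+\frac{|y_2'|}{1+y_2^2}+\frac{|y_3'|}{1+y_3^2}.
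\]
The circle splits into two arcs on which $y_j$ is monotone, so each fraction on the
right has integral at most $2\pi$ in $\phi$. The other two terms of $w$ are treated
in the same way. Thus $\int_0^{2\pi}\jb y\,w(y)\,d\phi\lesssim1$, and the left side
of \eqref{eq:schur} is
\[
\lesssim\int_0^\infty\frac{d\mu}{(1+\mu)^{\epsilon/2}\,\jb{|x|^2-\mu}}\lesssim1 ,
\]
by H\"older's inequality with the exponent $4/\epsilon$ and its conjugate.
\end{proof}

\end{document}
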